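\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasiplanes and second differences]{Bi-Lipschitz pieces of quasiplanes\\ and second differences of quasisymmetric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65. Secondary 28A75, 60G42.}
\keywords{quasiconformal maps, weak quasisymmetry, quasiplanes, big pieces of bi-Lipschitz images, second differences, dyadic martingales}

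\begin{abstract}
Azzam, Badger, and Toro proved that the image of $\RR^n$, $n\geq2$, under a quasiconformal map of $\RR^N$ has big pieces of bi-Lipschitz images of $\RR^n$ when the weak quasisymmetry constants of the map satisfy a square Carleson condition. We give a short proof from an elementary bound on second differences and Doob's inequality. The proof also covers $n=1$, which they left open, and shows that the map itself is bi-Lipschitz on the pieces. The same bound leads to a direct proof of their parameterization theorems under square Dini conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A quasiconformal map $f:\RR^N\to\RR^N$ is differentiable almost everywhere, but this says nothing about its behavior on a subspace $\RR^n=\RR^n\times\{0\}^{N-n}$ with $1\leq n\leq N-1$. The image $f(\RR^n)$, called a \emph{quasiplane}, can be a snowflake with no rectifiable part. How close to a similarity must $f$ be near $\RR^n$ to rule this out? Questions of this kind go back to Carleson \cite{Carleson}; see also \cite{ABL}, \cite{MV}, \cite{Prause}, \cite{BGRT}, \cite{ABT}, and \cite{Azzam}.

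We measure closeness to a similarity by the \emph{weak quasisymmetry constant}. For $X\subset\RR^N$, this is the smallest number $H_f(X)\in[1,\infty]$ for which
\begin{equation*}
|f(x)-f(a)|\leq H_f(X)\,|f(y)-f(a)|\quad\text{whenever }x,y,a\in X\text{ and }|x-a|\leq|y-a|.
\end{equation*}
Put $\tH_f(X)=H_f(X)-1$. Closed balls in $\RR^n$ and $\RR^N$ are written $B^n(x,r)$ and $B^N(x,r)$. Lebesgue measure is $\Leb^n$, and Hausdorff measure $\Haus^n$ is normalized to agree with it on $\RR^n$. A map $h$ is \emph{$L$-bi-Lipschitz} if $L^{-1}|x-y|\leq|h(x)-h(y)|\leq L|x-y|$ on its domain. A set $X\subset\RR^N$ has \emph{big pieces of bi-Lipschitz images of $\RR^n$}, with constants $L$ and $\alpha>0$, if each set $X\cap B^N(\xi,s)$ with $\xi\in X$ and $0<s<\diam X$ has a subset of $\Haus^n$ measure at least $\alpha s^n$ that admits an $L$-bi-Lipschitz map into $\RR^n$.

Our main purpose is to give a short proof of the following theorem.

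\begin{theorem}\label{t:main}
Let $1\leq n\leq N-1$ and let $f:\RR^N\to\RR^N$ be quasiconformal. Assume that for some $C_f>0$,
\begin{equation}\label{e:carleson}
\int_{B^n(x_0,r_0)}\int_0^{r_0}\tH_f(B^N(x,r))^2\,\frac{dr}{r}\,d\Leb^n(x)\leq C_f\,\Leb^n(B^n(x_0,r_0))
\end{equation}
for every $x_0\in\RR^n$ and $r_0>0$. Then $f(\RR^n)$ has big pieces of bi-Lipschitz images of $\RR^n$, with constants
\begin{equation*}
L=\exp\Big(C(N)\big(C_f+\sqrt{C_f}\big)\Big)\quad\text{and}\quad\alpha=\alpha(n,N,H_f(\RR^n),C_f).
\end{equation*}
In particular, $L\to1$ as $C_f\to0$. Each piece has the form $f(E)$, where $E\subset\RR^n$ is compact and a constant multiple of $f|_E$ is $L$-bi-Lipschitz.
\end{theorem}

For $n\geq2$, and apart from the formula for $L$ and the last sentence, this is the theorem of Azzam, Badger, and Toro \cite[Theorem 1.4]{ABT}. They bound the beta numbers of $f(\RR^n)$, extend $f$ from a good set to an almost affine map, flatten the image of the extension by a theorem of David and Toro \cite{DT}, and control measure through Gehring's reverse H\"older inequality \cite{Gehring}. The last step needs $n\geq2$, and the case $n=1$ is posed in \cite{ABT} as an open question. None of these tools is used below.

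The other two main results of \cite{ABT} assume Dini conditions in place of \eqref{e:carleson}. We recover both, by a separate argument, in the following form.

\begin{theorem}\label{t:dini}
Let $1\leq n\leq N-1$, let $f:\RR^N\to\RR^N$ be quasiconformal, and let $x_0\in\RR^n$. Assume that
\begin{equation}\label{e:dini}
A_0:=\lim_{R\downarrow0}\ \sup_{x\in B^n(x_0,R)}\int_0^R\tH_f(B^N(x,r))^2\,\frac{dr}{r}<\infty.
\end{equation}
Then for every $L>\exp(C(N)A_0)$, some neighborhood of $f(x_0)$ in $f(\RR^n)$ admits an $L$-bi-Lipschitz map into $\RR^n$. If \eqref{e:dini} holds at every $x_0\in\RR^n$, then $f(\RR^n)$ is $n$-rectifiable and has locally finite $\Haus^n$ measure.
\end{theorem}

The hypothesis of \cite[Theorem 1.3]{ABT} is that the supremum in \eqref{e:dini} is finite for $R=1$, and that supremum bounds $A_0$. The hypothesis of \cite[Theorem 1.2]{ABT} places the supremum inside the integral and forces $A_0=0$, so that $L$ can be taken arbitrarily close to $1$. In codimension one, the latter result is due to Badger, Gill, Rohde, and Toro \cite{BGRT}.

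Both proofs rest on one inequality. If $[a,b]$ is a diameter of a ball $B\subset\RR^N$ with center $c$ and $\tH_f(B)$ is small, then
\begin{equation}\label{e:key}
|f(a)+f(b)-2f(c)|\leq C(N)\,\tH_f(B)\,|f(b)-f(a)|.
\end{equation}
The computation behind \eqref{e:key} comes from Prause \cite{Prause} and the proof of \cite[Lemma 5.1]{ABT}, where it bounds the distance from $f(\RR^n)$ to a plane. What we add is the observation that it controls the whole second difference, tangential part included. This is information about the map and not only about its image. On every line parallel to $e_1$, the slopes of $f$ over dyadic segments form a martingale, and \eqref{e:key} bounds its relative increments. By Doob's inequality, the slopes stay comparable at all scales on a large set. Weak quasisymmetry then passes from the direction $e_1$ to all directions.

The remaining ideas also have precedents. Martingales of dyadic slopes are a standard tool for Zygmund functions; see Makarov \cite{Makarov}. For increasing maps of the line, or equivalently for measures, square conditions on relative increments are used in the same spirit by Carleson \cite{Carleson}, Fefferman, Kenig, and Pipher \cite{FKP}, and Buckley \cite{Buckley}. The closest result on bi-Lipschitz pieces of the map itself is due to Azzam \cite{Azzam}. It assumes a Carleson condition on the error of affine approximation, and is proved with a stopping time decomposition and Dorronsoro's theorem. Azzam remarks that it is unclear whether that method applies when only $\tH_f$ is known. Our proof of Theorem \ref{t:dini} is a continuous version of Reifenberg's construction \cite{Reifenberg}; compare the smooth approximating surfaces of Hong and Wang \cite{HW}. As in \cite{Toro} and \cite{DT}, it exploits the fact that normal displacements distort length only to second order.

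Section \ref{s:prelim} lists the background we need. In \S\ref{s:outline} we state the ingredients and deduce the two theorems from them. The ingredients are verified in \S\S\ref{s:midpoint}--\ref{s:flow}. Section \ref{s:flow} plays no part in Theorem \ref{t:main}.

Constants denoted by $C$, and those implicit in $\lesssim$, $\gtrsim$, and $O(\cdot)$, depend only on $N$. (Since $n<N$, this includes dependence on $n$.)

\section{Preliminaries: weak quasisymmetry and dyadic martingales}\label{s:prelim}

From now on, $1\leq n\leq N-1$ and $f:\RR^N\to\RR^N$ is quasiconformal. We use this hypothesis only through the standard facts that $f$ is a homeomorphism of $\RR^N$ onto itself and $H_f(\RR^N)<\infty$; see \cite[Chapter 11]{Heinonen}. Abbreviate
\begin{equation*}
\eps(x,r):=\tH_f(B^N(x,r))\quad\text{and}\quad q(x,y):=\frac{|f(x)-f(y)|}{|x-y|}\quad(x\neq y).
\end{equation*}
The function $\eps$ is Borel, being a supremum of continuous functions of $(x,r)$. It is also monotone: $\eps(x,r)\leq\eps(y,s)$ whenever $B^N(x,r)\subset B^N(y,s)$.

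\begin{lemma}\label{l:double}
Let $x\in\RR^n$ and $\omega(r)=\max_{y\in B^n(x,r)}|f(y)-f(x)|$. Then $\omega(2r)\leq(1+H_f(\RR^n))\,\omega(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
If $y\in B^n(x,2r)$ and $c=(x+y)/2$, then $|f(x)-f(c)|\leq\omega(r)$ and $|f(y)-f(c)|\leq H_f(\RR^n)|f(x)-f(c)|$. Add the two inequalities.
\end{proof}

The next statement is Doob's $L^2$ inequality \cite[\S14.11]{Williams} for dyadic martingales, combined with the orthogonality of their increments.

\begin{theorem}[Doob]\label{t:doob}
Let $I$ be a bounded half-open interval. For each $k\geq0$, let $d_k:I\to\RR$ take opposite constant values on the two halves of every dyadic subinterval of $I$ of length $2^{-k}|I|$. Then
\begin{equation*}
\int_I\sup_{k}\Big|\sum_{j<k}d_j\Big|^2\leq4\sum_{k\geq0}\int_I d_k^2.
\end{equation*}
\end{theorem}

\section{Outline of the ingredients and proofs of the main theorems}\label{s:outline}

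\subsection{Quasisymmetry and second differences}

Fix the constants
\begin{equation*}
\kappa:=100\sqrt N\quad\text{and}\quad\eps_0:=\frac{1}{3200N},\quad\text{so that }\kappa\eps_0\leq\frac1{32}.
\end{equation*}

\begin{lemma}\label{l:mid}
If $[a,b]$ is a diameter of $B^N(c,r)$ and $\eps(c,r)\leq\eps_0$, then
\begin{equation*}
|f(a)+f(b)-2f(c)|\leq\kappa\,\eps(c,r)\,|f(b)-f(a)|.
\end{equation*}
\end{lemma}

It follows that one chord determines the stretching of $f$ in every direction at its own scale.

\begin{lemma}\label{l:chord}
Let $x$ lie on a segment $[a,b]\subset\RR^N$ of length $\ell$, and assume $\eps(x,\ell)\leq\eps_0$. Then
\begin{equation*}
|\log q(x,y)-\log q(a,b)|\lesssim\eps(x,\ell)\quad\text{for all }y\in\RR^N\text{ with }\ell/4\leq|y-x|\leq\ell/2.
\end{equation*}
\end{lemma}

Both lemmas are proved in \S\ref{s:midpoint}.

\subsection{Bi-Lipschitz pieces and parameterizations in a single ball}

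Each main theorem reduces to a statement about one ball on which $\tH_f$ is small. The first is proved in \S\ref{s:martingale}, and the second in \S\ref{s:flow}.

\begin{proposition}\label{p:piece}
Let $z\in\RR^n$ and $R,A>0$. Assume that $\eps(z,R)\leq\eps_0$ and
\begin{equation}\label{e:local}
\int_{B^n(z,R)}\int_0^R\eps(x,r)^2\,\frac{dr}{r}\,d\Leb^n(x)\leq A\,\Leb^n(B^n(z,R)).
\end{equation}
Put $t=R/(4n)$. Then there are $\lambda>0$ and a compact set $E\subset B^n(z,t/2)$ with $\Leb^n(E)\gtrsim t^n$ such that, with $L=\exp(C(A+\sqrt A))$,
\begin{equation}\label{e:piece}
\lambda/L\leq q(x,y)\leq L\lambda\quad\text{for all }x\in E\text{ and }y\in B^N(x,t)\setminus\{x\}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:flow}
There is $\eps_1=\eps_1(N)\in(0,\eps_0]$ with the following property. If $z\in\RR^n$, $\rho:=\eps(z,R)\leq\eps_1$, and
\begin{equation*}
\int_0^R\eps(x,r)^2\,\frac{dr}{r}\leq A\quad\text{for all }x\in B^n(z,R),
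\end{equation*}
then $f(B^n(z,R/16))$ admits an $\exp(C(A+\rho))$-bi-Lipschitz map into $\RR^n$.
\end{proposition}

\subsection{Proofs of Theorem \ref{t:main} and Theorem \ref{t:dini}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\xi=f(x_0)\in f(\RR^n)$ and $s>0$. Since $f$ is a homeomorphism of $\RR^N$, there is a largest $r_0>0$ with $f(B^n(x_0,r_0))\subset B^N(\xi,s)$. By maximality, $|f(y_0)-f(x_0)|=s$ for some $y_0\in B^n(x_0,r_0)$.

Let $j\geq1$ be the least integer such that $2^{-n}\eps_0^2\,j\log2>C_f$, and put $R=2^{-j}r_0$. Some $z\in B^n(x_0,r_0/2)$ satisfies $\eps(z,R)\leq\eps_0$. Otherwise, by monotonicity, the part of the integral in \eqref{e:carleson} over $B^n(x_0,r_0/2)\times[R,r_0]$ would already exceed the right side.

Apply Proposition \ref{p:piece} on $B^n(z,R)$ with $A=C_f$, and let $t$, $\lambda$, $E$, and $L$ be as stated there. Since $E\subset B^n(x_0,r_0)$, we have $f(E)\subset f(\RR^n)\cap B^N(\xi,s)$. Since $\diam E\leq t$, \eqref{e:piece} shows that $\lambda^{-1}f|_E$ is $L$-bi-Lipschitz. Hence $\lambda f^{-1}:f(E)\to\RR^n$ is $L$-bi-Lipschitz, and
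\begin{equation}\label{e:mass}
\Haus^n(f(E))\geq(\lambda/L)^n\Leb^n(E)\gtrsim(\lambda t/L)^n.
\end{equation}

It remains to compare $\lambda t$ with $s$. Pick $x\in E$ and define $\omega$ as in Lemma \ref{l:double}. Then $\omega(t)\leq L\lambda t$ by \eqref{e:piece}. Both $x_0$ and $y_0$ lie within distance $2r_0=2^{j+3}nt\leq2^{j+n+3}t$ of $x$, so Lemma \ref{l:double} gives
\begin{equation*}
s\leq2\,\omega(2r_0)\leq2\,(1+H_f(\RR^n))^{j+n+3}L\lambda t.
\end{equation*}
Together with \eqref{e:mass}, this yields $\Haus^n(f(E))\geq\alpha s^n$, where $\alpha>0$ depends only on $n$, $N$, $H_f(\RR^n)$, and $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}]
By \eqref{e:dini} and monotonicity, $\eps(x_0,R)\to0$ as $R\downarrow0$. Thus Proposition \ref{p:flow} applies at $z=x_0$ for all small $R$, with $A+\rho$ as close to $A_0$ as we wish. The set $f(B^n(x_0,R/16))$ is a neighborhood of $f(x_0)$ in $f(\RR^n)$, which proves the first assertion. Each such neighborhood is a Lipschitz image of a compact subset of $\RR^n$. If \eqref{e:dini} holds everywhere, then every bounded part of the closed set $f(\RR^n)$ is covered by finitely many of them. The second assertion follows.
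\end{proof}

\section{Distortion of midpoints by quasisymmetric maps}\label{s:midpoint}

To bound the second difference, we test it against the images of $N$ perpendicular diameters.

\begin{proof}[Proof of Lemma \ref{l:mid}]
Write $\eps=\eps(c,r)$. After composing with similarities on both sides, we may assume that the ball is $B=B^N(0,1)$, that $a=e_1$ and $b=-e_1$, and that $f(0)=0$ and $\diam f(B)=1$. For $1\leq i\leq N$, put
\begin{equation*}
u_i=f(e_i)-f(-e_i)\quad\text{and}\quad p_i=f(e_i)+f(-e_i).
\end{equation*}
We must show that $|p_1|\leq\kappa\eps|u_1|$. Every $x\in B$ is within distance $2$ of $e_i$, so $|f(x)-f(e_i)|\leq(1+\eps)|u_i|\leq2|u_i|$. Therefore $|u_i|\geq1/4$.

If $x\in B\cap e_i^\perp$, then $x$ is equidistant from $\pm e_i$. The two numbers $|f(x)-f(\pm e_i)|$ are at most $1$ and agree up to a factor $1+\eps$. Hence
\begin{equation*}
|\langle2f(x)-p_i,u_i\rangle|=\big||f(x)-f(-e_i)|^2-|f(x)-f(e_i)|^2\big|\leq2\eps.
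\end{equation*}
Taking $x=0$ gives $|\langle p_i,u_i\rangle|\leq2\eps$. Consequently $|\langle f(x),u_i\rangle|\leq2\eps$ for all $x\in B\cap e_i^\perp$. Applying this at $x=\pm e_j$, we arrive at
\begin{equation*}
|\langle u_j,u_i\rangle|\leq4\eps\quad\text{for }j\neq i,\qquad|\langle p_1,u_i\rangle|\leq4\eps\quad\text{for all }i.
\end{equation*}
Let $U$ be the $N\times N$ matrix with rows $u_i$. The Gram matrix $UU^T$ has diagonal entries at least $1/16$, and its other entries have size at most $4\eps$. So its eigenvalues are at least $1/16-4N\eps\geq1/32$. As $U$ is square, $U^TU$ has the same eigenvalues. Thus
\begin{equation*}
|p_1|^2\leq32\,|Up_1|^2\leq512N\eps^2\leq8192N\eps^2|u_1|^2\leq\kappa^2\eps^2|u_1|^2.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
It matters that the domain and the target have the same dimension. The circular arc $x\mapsto(\cos x,\sin x)$, $|x|\leq1$, has weak quasisymmetry constant $1$ and nonzero second differences.
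\end{remark}

The next proof uses the classical maximum argument that bounds the error of linear interpolation by second differences; compare \cite{Whitney}.

\begin{proof}[Proof of Lemma \ref{l:chord}]
Write $\eps=\eps(x,\ell)$ and $m=q(a,b)$. On $[a,b]$, let $g$ be $f$ minus the affine map that agrees with $f$ at $a$ and $b$. Let $|g|$ attain its maximum $\mu$ at $c$. We claim that $\mu\leq2\kappa\eps m\ell$.

We may assume that $\mu>0$ and, by symmetry, that $|c-a|\leq|c-b|$. Then $b'=2c-a$ lies on $[a,b]$, and the ball with diameter $[a,b']$ is contained in $B^N(x,\ell)$. Now $g(a)=0$, and $g$ and $f$ have the same second differences. So Lemma \ref{l:mid} gives
\begin{equation*}
2\mu=|2g(c)|\leq|g(b')|+\kappa\eps|f(b')-f(a)|\leq\mu+2\kappa\eps|f(b)-f(a)|,
\end{equation*}
which proves the claim.

Since $|y-x|\leq\ell/2$, there is $y'\in[a,b]$ with $|y'-x|=|y-x|$. Since $|y'-x|\geq\ell/4$,
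\begin{equation*}
|q(x,y')-m|\leq\frac{2\mu}{|y'-x|}\leq16\kappa\eps m\leq\frac m2.
\end{equation*}
Finally, $q(x,y)$ and $q(x,y')$ agree up to a factor $1+\eps$, by the definition of $\eps$.
\end{proof}

\section{Bi-Lipschitz pieces and the martingale of slopes}\label{s:martingale}

\begin{proof}[Proof of Proposition \ref{p:piece}]
Put $\ell=2t=R/(2n)$, and let $Q=z+[-\ell/2,\ell/2)^n$. For $x\in Q$ and $k\geq0$, set
\begin{equation*}
\delta_k(x)=\eps(x,2^{-k}\ell)\quad\text{and}\quad S(x)=\Big(\sum_{k\geq0}\delta_k(x)^2\Big)^{1/2}.
\end{equation*}
We have $B^N(x,\ell)\subset B^N(z,R)$, so $\delta_k(x)\leq\eps_0$. By monotonicity, $S(x)^2\log2\leq\int_0^{2\ell}\eps(x,r)^2\,dr/r$. Since $2\ell\leq R$, \eqref{e:local} gives
\begin{equation}\label{e:S}
\int_QS^2\,d\Leb^n\lesssim A\ell^n.
\end{equation}

The cube $Q$ is a union of segments of length $\ell$ parallel to $e_1$. Subdivide each of them dyadically. Given $x\in Q$ and $k\geq0$, let $[a,b)$ be the dyadic segment of length $2^{-k}\ell$ that contains $x$, and let $c$ be its midpoint. Define the slope
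\begin{equation*}
m_k(x)=\frac{f(b)-f(a)}{2^{-k}\ell}\in\RR^N\setminus\{0\}.
\end{equation*}
Its relative increment is
\begin{equation*}
w_k(x):=\frac{m_{k+1}(x)-m_k(x)}{|m_k(x)|}=\pm\frac{f(a)+f(b)-2f(c)}{|f(b)-f(a)|},
\end{equation*}
with the minus sign on $[a,c)$ and the plus sign on $[c,b)$. The ball with diameter $[a,b]$ lies in $B^N(x,2^{-k}\ell)$, so $|w_k|\leq\kappa\delta_k\leq1/32$ by Lemma \ref{l:mid}. Put $d_k=\langle m_k/|m_k|,w_k\rangle$. Then $|d_k|\leq\kappa\delta_k$ and
\begin{equation}\label{e:log}
\log\frac{|m_{k+1}|}{|m_k|}=\frac12\log\big(1+2d_k+|w_k|^2\big)=d_k+O(\delta_k^2).
\end{equation}

The Borel function $d_k$ takes opposite constant values on $[a,c)$ and $[c,b)$. So Theorem \ref{t:doob} applies on each segment of length $\ell$. By Fubini's theorem and \eqref{e:S}, the function $M=\sup_k|\sum_{j<k}d_j|$ satisfies
\begin{equation*}
\int_QM^2\,d\Leb^n\leq4\kappa^2\int_QS^2\,d\Leb^n\lesssim A\ell^n.
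\end{equation*}
By Chebyshev's inequality and inner regularity, there is a compact set $E\subset B^n(z,t/2)\subset Q$, occupying at least half of that ball, on which $S^2+M^2\lesssim A$.

Let $x\in E$ and $0<|y-x|\leq t=\ell/2$. Choose $k\geq0$ with $2^{-k}\ell/4\leq|y-x|\leq2^{-k}\ell/2$. Lemma \ref{l:chord} compares $q(x,y)$ with $|m_k(x)|$, and summing \eqref{e:log} compares $|m_k(x)|$ with $|m_0(x)|$. Since $\delta_k\leq S$, the outcome is
\begin{equation}\label{e:point}
\big|\log q(x,y)-\log|m_0(x)|\big|\lesssim S(x)+M(x)+S(x)^2\lesssim A+\sqrt A.
\end{equation}

Fix $x_*\in E$ and put $\lambda=|m_0(x_*)|$. If $x\in E\setminus\{x_*\}$, then $|x-x_*|\leq t$ and $q(x,x_*)=q(x_*,x)$. Two applications of \eqref{e:point} therefore give $|\log|m_0(x)|-\log\lambda|\lesssim A+\sqrt A$. Combining this with \eqref{e:point} proves \eqref{e:piece}.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.

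\section{Bi-Lipschitz parameterizations and a normal flow}\label{s:flow}

For Theorem \ref{t:dini} we must parameterize a whole neighborhood in $f(\RR^n)$, with no exceptional set. We mollify $f$ and follow the resulting surfaces in the normal direction. Of the earlier results, only Lemma \ref{l:mid} is needed.

\begin{proof}[Proof of Proposition \ref{p:flow}]
By a translation and dilation of the domain, assume $z=0$ and $R=4$. Throughout, $0<t\leq1$, and $\eps_1$ is as small as the argument requires. Put $\lambda(x,t)=q(x,x+te_1)$.

\begin{step}The mollified maps are almost conformal.\end{step}

Let $x,y\in B^n(0,3)$ with $|x-y|\leq t$. As $N\geq2$, some $w\in\RR^N$ is at distance $t$ from both. Consecutive terms in the list $\lambda(x,t)$, $q(x,w)$, $q(y,w)$, $\lambda(y,t)$ agree up to a factor $1+\rho$. Hence
\begin{equation}\label{e:lam}
\lambda(y,t)=(1+O(\rho))\,\lambda(x,t).
\end{equation}

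Fix a smooth even function $\phi$ on $\RR^n$, supported in $B^n(0,1)$, with $\int\phi=1$. Define
\begin{equation*}
f_t(x)=\int_{\RR^n}f(x+tu)\phi(u)\,du\quad\text{for }x\in\RR^n.
\end{equation*}
If $\psi$ is even, integrable, and supported in $B^n(0,1)$, and if $x\in B^n(0,3)$, then Lemma \ref{l:mid} gives
\begin{align*}
\Big|\int\big(f(x+tu)-f(x)\big)\psi(u)\,du\Big|&=\frac12\Big|\int\big(f(x+tu)+f(x-tu)-2f(x)\big)\psi(u)\,du\Big|\\
&\lesssim\|\psi\|_1\,\eps(x,t)\,t\lambda(x,t).
\end{align*}
We use this with $\psi=\phi$, with $\psi=-n\phi-\langle u,\nabla\phi\rangle$, and with $\psi=\partial_i\partial_j\phi$. The last two kernels have integral zero, and they represent $t\partial_tf_t$ and $t^2\partial_i\partial_jf_t$. Thus, for $x\in B^n(0,3)$,
\begin{equation}\label{e:moll}
|f_t(x)-f(x)|+t|\partial_tf_t(x)|+t^2|D^2f_t(x)|\lesssim\eps(x,t)\,t\lambda(x,t).
\end{equation}
Now let $x\in B^n(0,2)$. Taylor's theorem for $f_t$, together with \eqref{e:lam} and \eqref{e:moll}, yields
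\begin{equation}\label{e:taylor}
f(y)-f(x)=Df_t(x)(y-x)+O(\rho\,t\lambda(x,t))\quad\text{for all }y\in B^n(x,t).
\end{equation}
When $|y-x|=t$, the left side has length $(1+O(\rho))\,t\lambda(x,t)$. Therefore
\begin{equation}\label{e:conf}
|Df_t(x)v|=(1+O(\rho))\,\lambda(x,t)|v|\quad\text{for all }v\in\RR^n.
\end{equation}

\begin{step}The normal flow distorts lengths by a bounded factor.\end{step}

By \eqref{e:conf}, $Df_t(x)$ is injective on $B^n(0,2)\times(0,1]$. There we define the smooth fields
\begin{equation*}
W=-(Df_t^TDf_t)^{-1}Df_t^T\,\partial_tf_t\quad\text{and}\quad V=\partial_tf_t+Df_t\,W.
\end{equation*}
Thus $V$ is the component of $\partial_tf_t$ orthogonal to the range of $Df_t$, and $-Df_t\,W$ is the tangential component. By \eqref{e:moll} and \eqref{e:conf}, $|V|\lesssim\eps(x,t)\lambda(x,t)$ and $|W|\lesssim\rho$. In particular, we may assume $|W|\leq1/4$.

For $p\in B^n(0,1)$, solve $\partial_tX_t(p)=W(X_t(p),t)$ with $X_1(p)=p$. The solution stays in $B^n(0,5/4)$, so it exists for all $t\in(0,1]$, and each $X_t$ is a diffeomorphism onto its image. Following trajectories from time $t$ up to time $1$ shows that
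\begin{equation}\label{e:inverse}
X_t^{-1}(x)\text{ is defined and }|X_t^{-1}(x)-x|\leq1/4\quad\text{for all }x\in B^n(0,3/4).
\end{equation}
As $t\downarrow0$, the maps $X_t$ converge uniformly to a continuous map $X_0$, and
\begin{equation}\label{e:drift}
|X_t-X_0|\leq\min\{C\rho t,\,t/4\}.
\end{equation}
Hence $G_t:=f_t\circ X_t$ converges uniformly to $G_0:=f\circ X_0$.

Fix $v\in\RR^n\setminus\{0\}$, and let $\partial_v$ denote differentiation in $p$ along $v$. The velocity $\partial_tG_t=V(X_t,t)$ is orthogonal to the range of $Df_t(X_t)$, so $\langle\partial_tG_t,\partial_vG_t\rangle=0$. Applying $\partial_v$ to this identity, we obtain
\begin{equation*}
\tfrac12\,\partial_t|\partial_vG_t|^2=-\langle V,\partial_v^2G_t\rangle=-\big\langle V,D^2f_t(\partial_vX_t,\partial_vX_t)\big\rangle,
\end{equation*}
because the remaining term $Df_t\,\partial_v^2X_t$ of $\partial_v^2G_t$ is orthogonal to $V$. By \eqref{e:moll} and \eqref{e:conf}, the right side has size at most $C\eps(X_t,t)^2|\partial_vG_t|^2/t$. Moreover, $\eps(X_t,t)\leq\eps(X_0,2t)$ by \eqref{e:drift}. Consequently
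\begin{equation*}
\int_0^1\big|\partial_t\log|\partial_vG_t(p)|\big|\,dt\lesssim\int_0^2\eps(X_0(p),r)^2\,\frac{dr}{r}\leq A.
\end{equation*}
Put $\lambda_0=\lambda(0,1)$. At $t=1$ we have $|\partial_vG_1|=(1+O(\rho))\lambda_0|v|$ by \eqref{e:lam} and \eqref{e:conf}. So, with $L_1=\exp(C(A+\rho))$,
\begin{equation}\label{e:DG}
L_1^{-1}\lambda_0|v|\leq|DG_t(p)v|\leq L_1\lambda_0|v|\quad\text{for all }p\in B^n(0,1)\text{ and }0<t\leq1.
\end{equation}
In particular, the limit $G_0$ is $L_1\lambda_0$-Lipschitz.

\begin{step}The map $G_0$ is bi-Lipschitz on $B^n(0,1/2)$.\end{step}

Let $p,p'\in B^n(0,1/2)$ be distinct. Write $x_t=X_t(p)$ and $x_t'=X_t(p')$; both lie in $B^n(0,3/4)$. By \eqref{e:inverse}, $X_t^{-1}([x_t,x_t'])$ is a curve in $B^n(0,1)$ from $p$ to $p'$, and $G_t$ maps it onto $f_t([x_t,x_t'])$. Comparing lengths by means of \eqref{e:DG}, \eqref{e:conf}, and \eqref{e:lam}, we get
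\begin{equation}\label{e:length}
L_1^{-1}\lambda_0|p-p'|\leq(1+C\rho)\,t\lambda(x_t,t)\quad\text{whenever }|x_t-x_t'|\leq t.
\end{equation}
Since $f$ is uniformly continuous on $B^n(0,2)$, the right side tends to $0$ with $t$. So $|x_t-x_t'|>t$ for all small $t$, whereas $|x_1-x_1'|\leq1$. By continuity, we can fix $t$ with $|x_t-x_t'|=t$. Then
\begin{equation*}
|f(x_t)-f(x_t')|\geq(1+\rho)^{-1}\,t\lambda(x_t,t).
\end{equation*}
On the other hand, \eqref{e:taylor}, \eqref{e:conf}, \eqref{e:drift}, and \eqref{e:lam} give
\begin{equation*}
|G_0(p)-f(x_t)|+|G_0(p')-f(x_t')|\lesssim\rho\,t\lambda(x_t,t).
\end{equation*}
From these two estimates and \eqref{e:length}, we conclude that $|G_0(p)-G_0(p')|\geq e^{-C\rho}L_1^{-1}\lambda_0|p-p'|$.

\begin{step}The set $G_0(B^n(0,1/2))$ contains $f(B^n(0,1/4))$.\end{step}

Let $x\in B^n(0,1/4)$. By \eqref{e:inverse}, $p_t:=X_t^{-1}(x)$ lies in $B^n(0,1/2)$. By \eqref{e:drift}, $|X_0(p_t)-x|\leq t/4$. Letting $t\downarrow0$ shows that $x$ belongs to the compact set $X_0(B^n(0,1/2))$, and so $f(x)\in G_0(B^n(0,1/2))$.

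By Steps 2--4, the map $\lambda_0\,(G_0|_{B^n(0,1/2)})^{-1}$ is defined on $f(B^n(0,1/4))$ and is $\exp(C(A+\rho))$-bi-Lipschitz there.
\end{proof}

\end{document}
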